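\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dv}{div}
\def\P{\mathcal{P}}
\def\h{\mathbf{h}^D}
\def\s{\mathbf{s}^D}
\def\sh{\hat{\mathbf{s}}^D}
\def\n{\mathbf{n}}

\title{Dynamic isoperimetry from the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric theory of finite-time coherent sets rests on two results of Froyland, the dynamic Federer--Fleming theorem and the dynamic Cheeger inequality.
We derive both from a single formula for the area of a level set, which follows from two applications of the divergence theorem.
The argument does without the distance functions, tube volumes, mollification, multilinear algebra, co-area formula and spectral theory of the original proofs.
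It gives the same constants, applies in discrete and continuous time and with or without boundary, and needs no assumption on curvature.
\end{abstract}

\section{Introduction}

A region of fluid exchanges material with its surroundings by diffusion across its boundary.
If that boundary stays small while the region is carried by the flow, little is exchanged, and the region is observed as a coherent set.
Locating such sets is therefore a problem of isoperimetric type.

In the absence of dynamics, the cheapest way of cutting a compact manifold $M$ in two is measured by the Cheeger constant.
The theorem of Federer--Fleming and Maz'ya \cite{FF60,mazya} identifies this number with the best constant in an $L^1$ Sobolev inequality, and Cheeger's inequality \cite{cheeger} bounds it in terms of the first nonzero Laplace eigenvalue.
Froyland \cite{F15} brought a volume-preserving diffeomorphism $T$ into the problem by charging a hypersurface $\Gamma$ the mean of the areas of $\Gamma$ and $T\Gamma$.
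For the resulting dynamic Cheeger constant $\h$, dynamic Sobolev constant $\s$, and first nonzero dynamic Laplace eigenvalue $\lambda_2$, he proved
\begin{equation}
\label{intro}
\s=\h\qquad\mbox{and}\qquad \h\le 2\sqrt{-\lambda_2}.
\end{equation}
These are Theorems 3.1 and 3.2 of \cite{F15}.

The existing proofs use a different mechanism for each half of the equality.
In \cite{F15}, following \cite{chavel}, the bound $\s\ge\h$ comes from the co-area formula.
The bound $\s\le\h$ is harder, because one sequence of test functions must recover the areas of $\Gamma$ and $T\Gamma$ simultaneously.
The test functions are built from the distance to $\Gamma$ and then mollified.
Since $T$ does not preserve distance, their pushforwards need a separate analysis on a thin tube, using an identity between exterior powers of $DT$ and of its inverse transpose.
Remark 3.3 of \cite{F15} suggests working with the pullback metric instead; this removes coordinates, but there are still two different distances.
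Froyland and Kwok \cite{FK20} extend the argument to weighted, curved manifolds, and Froyland and Junge \cite{FJ18} adapt it to Dirichlet conditions.

The eigenvalue bound is obtained in \cite{F15} from a further co-area argument and a variational characterisation of $\lambda_2$.
The $L^p$ version in \cite{DFJK} and the nodal domain version in \cite{FR} also rest on the co-area formula.
Karrasch and Keller \cite{KK20} observed that the dynamic Laplacian is the weighted Laplacian of one averaged metric.
The Cheeger ratios of that metric dominate the dynamic ones (see \cite[\S3]{FR} and the references there), so the eigenvalue bound can also be deduced from the weighted static Cheeger inequality.
That route takes the static theorem as given, and its one-sided comparison does not yield $\s=\h$.

We obtain all three inequalities in (\ref{intro}) from one formula.
If $\chi$ is a smooth step from $0$ to $1$ and $r$ is a regular value of $f$, then
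\begin{equation}
\label{introkey}
\mbox{area}\{f=r\}=\lim_{k\to\infty}\big\|\nabla\big[\chi(k(f-r))\big]\big\|_1 .
\end{equation}
The functions $\chi(k(f-r))$ are smooth and are defined without reference to a metric, so the same sequence serves before and after the dynamics.
At a single level $r$, formula (\ref{introkey}) gives $\s\le\h$.
Integrated against $dr$, it gives $\s\ge\h$.
Integrated against $2|r-m|\,dr$, where $m$ is a median of $f$, it gives the Cheeger inequality.

The ingredients are classical.
Formula (\ref{introkey}) is a form of the fact that $|\nabla f|\,\delta(f-r)$ is surface measure \cite[Theorem 6.1.5]{hormander}, and our proof of it is close to Maz'ya's derivation of the co-area formula from the divergence theorem \cite[\S1.2.4]{mazya}.
Splitting at a median and weighting the levels are standard \cite{cheeger,chavel,F15}, and the divergence form of the dynamic Laplacian appears in \cite{KK20,FJ18}.
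Our contribution is the observation that (\ref{introkey}) makes the dynamic part of the hard inequality automatic, and then supplies the other inequalities as well.

Section \ref{sect:background} fixes notation.
Section \ref{sect:dynamic} states the two theorems and their multistep versions.
The appendices contain complete proofs, which use no result of \cite{F15} and neither of the static theorems.

\section{Background}
\label{sect:background}

Throughout, $M$ is a compact, connected $C^\infty$ Riemannian manifold of dimension $d\ge1$, with interior $\mathring M$ and smooth, possibly empty, boundary.
We write $\ell$ for volume, $\ell_{d-1}$ for hypersurface area, $\n$ for the outward unit normal, and $\bar f$ for the mean of $f$.

A \emph{cut} is a compact $C^\infty$ submanifold $\Gamma\subset M$ of dimension $d-1$, possibly with boundary, together with a partition of $M\setminus\Gamma$ into nonempty open sets $M_1,M_2$, its \emph{sides}.
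We put
$$V(\Gamma)=\min\{\ell(M_1),\ell(M_2)\}.$$
A number $r$ is a \emph{regular value} of $f\in C^\infty(M)$ if it is a critical value of neither $f$ nor $f|_{\partial M}$.
If in addition $\{f>r\}$ and $\{f<r\}$ are nonempty, they are the sides of the cut $\{f=r\}$, and we call such a cut \emph{regular}.
A cut can fail to be regular only by having superfluous pieces or by meeting $\partial M$ non-transversally.
Appendix \ref{app:cuts} checks that such cuts do not affect the isoperimetric problem.

Beyond elementary integration theory, the main argument uses two facts.
The first is Sard's theorem \cite[Theorem 6.10]{lee}: almost every $r\in\mathbb R$ is a regular value of $f$.
The second is the divergence theorem,
$$\int_\Omega\dv X\,d\ell=\int_{\partial\Omega}X\cdot\n\,d\ell_{d-1},$$
for a smooth vector field $X$ on a compact Riemannian manifold with corners $\Omega$, such as $\{f\ge r\}$ with $r$ regular (\cite[Theorem 16.25]{lee}, applied on the orientation cover if necessary).

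\section{Dynamic Isoperimetry}
\label{sect:dynamic}

Let $T:M\to T(M)$ be a volume-preserving $C^\infty$ diffeomorphism onto another Riemannian manifold.
Functions are pushed forward by $\P f=f\circ T^{-1}$ and pulled back by $\P^*g=g\circ T$.

\begin{definition}[\cite{F15}]
\label{def}
The \emph{dynamic Cheeger constant} and the two \emph{dynamic Sobolev constants} are
$$
\h=\inf_\Gamma\frac{\ell_{d-1}(\Gamma)+\ell_{d-1}(T\Gamma)}{2V(\Gamma)},\qquad
\s=\inf_f\frac{\|\nabla f\|_1+\|\nabla\P f\|_1}{2\inf_{\alpha\in\mathbb R}\|f-\alpha\|_1},\qquad
\sh=\inf_f\frac{\|\nabla f\|_1+\|\nabla\P f\|_1}{2\|f-\bar f\|_1},
$$
where $\Gamma$ runs over all cuts and $f$ over the nonconstant functions in $C^\infty(M)$.
\end{definition}

\subsection{The Dynamic Federer--Fleming Theorem}

The first theorem says that minimising over functions is the same as minimising over cuts.
Here and below, the hypothesis of vanishing curvature made in \cite{F15} is dropped.

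\begin{theorem}
\label{ffthm}
For $M$ and $T$ as above, $\ \h/2\le\sh\le\s=\h$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:ff}.
\end{proof}

The idea behind (\ref{introkey}) is the following.
The functional $g\mapsto\|\nabla g\|_1$ is nonlinear and is not continuous under pointwise limits.
However, the gradients of all increasing functions $g$ of a fixed $f$ point along the same unit vector field $X$.
On such $g$ the functional equals $\int X\cdot\nabla g$, which is linear, and after an integration by parts one can pass to the limit.

\subsection{The Dynamic Cheeger Inequality}

The \emph{dynamic Laplacian} is $\hat\triangle=(\triangle+\P^*\triangle\P)/2$.
With $K=\big(I+DT^{-1}(DT^{-1})^\top\big)/2$, where $\top$ denotes the adjoint, the eigenproblem of \cite{F15} reads
\begin{equation}
\label{eig}
\hat\triangle u=\lambda u\ \mbox{ on }\mathring M,\qquad \nabla u\cdot K\n=0\ \mbox{ on }\partial M.
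\end{equation}
The second condition is void if $\partial M=\emptyset$.

\begin{theorem}
\label{cheegerthm}
Every nonzero eigenvalue $\lambda$ of (\ref{eig}) satisfies $\h\le2\sqrt{-\lambda}$.
In particular this holds for the one of least magnitude, $\lambda_2$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:cheeger}.
\end{proof}

\subsection{Multiple time-steps}
\label{sect:multi}

Now let $T_t:M\to T_t(M)$ be volume-preserving $C^\infty$ diffeomorphisms, indexed either by $t\in\{0,\ldots,n-1\}$ or smoothly by $t\in[0,\tau]$, and let $\P_tf=f\circ T_t^{-1}$.
Write $\langle a_t\rangle$ for the time average, that is, $\frac1n\sum_{t=0}^{n-1}a_t$ or $\frac1\tau\int_0^\tau a_t\,dt$.
Set
$$A(\Gamma)=\big\langle\ell_{d-1}(T_t\Gamma)\big\rangle,\qquad E(f)=\big\langle\|\nabla\P_tf\|_1\big\rangle,$$
and extend the earlier definitions by
\begin{gather*}
\h=\inf_\Gamma\frac{A(\Gamma)}{V(\Gamma)},\qquad
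\s=\inf_f\frac{E(f)}{\inf_\alpha\|f-\alpha\|_1},\qquad
\sh=\inf_f\frac{E(f)}{\|f-\bar f\|_1},\\
\hat\triangle=\big\langle\P_t^*\triangle\P_t\big\rangle,\qquad
K=\big\langle DT_t^{-1}(DT_t^{-1})^\top\big\rangle.
\end{gather*}
A single map is the case $n=2$, $T_0=\mathrm{id}$, $T_1=T$.
The next statement contains the three multistep corollaries of \cite[\S3.3]{F15}.

\begin{corollary}
\label{multicor}
Theorems \ref{ffthm} and \ref{cheegerthm} hold with these definitions, in discrete and in continuous time.
\end{corollary}
\begin{proof}
The proofs in the appendices are written in this generality.
\end{proof}

\begin{remark}
One may weight $\ell$ and $\ell_{d-1}$ by smooth positive densities, provided that each $T_t$ preserves the weighted volume and that $\dv$ and $\triangle$ are replaced by their weighted versions.
The divergence theorem keeps its form, so the proofs are unchanged.
This covers the non-volume-preserving setting of \cite{FK20}.
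\end{remark}

\section{Conclusion}

A diffeomorphism does not carry the distance to $\Gamma$ to the distance to $T\Gamma$, but it does carry a defining function of $\Gamma$ to a defining function of $T\Gamma$.
Once area is expressed through defining functions, the dynamic Federer--Fleming theorem needs no formula for the way $T$ distorts area, and the dynamic Cheeger inequality is the same calculation with a different weight on the levels.
We have not revisited the description of the full spectrum or the zero-diffusion limit in \cite[\S\S4--5]{F15}; neither is needed here.

\appendix

\section{Proof of Theorem \ref{ffthm}}
\label{app:ff}

Fix a smooth nondecreasing $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.
For a function $f$, a level $r$ and an integer $k\ge1$, put $f_{k,r}=\chi(k(f-r))$.
As $k\to\infty$, these functions converge pointwise and boundedly to $\mathbf 1_{\{f>r\}}$.

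\begin{lemma}
\label{arealemma}
Let $r$ be a regular value of a smooth function $f$ on a compact Riemannian manifold $N$.
Then $\|\nabla f_{k,r}\|_1\to\ell_{d-1}(\{f=r\})$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Choose a smooth vector field $X$ on $N$ that equals $\nabla f/|\nabla f|$ on a neighbourhood of $\{f=r\}$.
The gradient $\nabla f_{k,r}$ is a nonnegative multiple of $\nabla f$, and for large $k$ it vanishes outside this neighbourhood.
Then $|\nabla f_{k,r}|=X\cdot\nabla f_{k,r}$ on all of $N$, so by the divergence theorem and bounded convergence,
\begin{align*}
\|\nabla f_{k,r}\|_1&=\int_{\partial N}f_{k,r}\,X\cdot\n\,d\ell_{d-1}-\int_Nf_{k,r}\dv X\,d\ell\\
&\longrightarrow\int_{\partial N\cap\{f>r\}}X\cdot\n\,d\ell_{d-1}-\int_{\{f>r\}}\dv X\,d\ell .
\end{align*}
The limit equals $\ell_{d-1}(\{f=r\})$ by the divergence theorem on $\{f\ge r\}$, whose outward unit normal along $\{f=r\}$ is $-X$.
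\end{proof}

\begin{proof}[Proof of Theorem \ref{ffthm}]
We use the notation of Section \ref{sect:multi}.
For $f\in C^\infty(M)$ let $G_f=\langle|\nabla\P_tf|\circ T_t\rangle$, so that $E(f)=\|G_f\|_1$ by volume preservation.
A regular value $r$ of $f$ is also a regular value of $\P_tf$, with level set $T_t\{f=r\}$, and $\P_t(f_{k,r})=(\P_tf)_{k,r}$.
Applying Lemma \ref{arealemma} on each $T_t(M)$ and averaging\footnote{In continuous time the limit commutes with the average by bounded convergence. Indeed, $\|\nabla\P_tf_{k,r}\|_1\le C\|\nabla f_{k,r}\|_1$ with $C=\max_{t,x}\|DT_t(x)^{-1}\|$, and the right-hand side is bounded in $k$ by Lemma \ref{arealemma}.} gives
\begin{equation}
\label{key}
A(\{f=r\})=\lim_{k\to\infty}E(f_{k,r})=\lim_{k\to\infty}\int_Mk\chi'(k(f-r))\,G_f\,d\ell ,
\end{equation}
where the second equality is the chain rule.

(a) \emph{One level: $\s\le\h$.}
Let $\Gamma=\{f=r\}$ be a regular cut, with $M_1=\{f>r\}$.
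Since $f_{k,r}\to\mathbf 1_{M_1}$ in $L^1$, the $L^1$ distance from $f_{k,r}$ to the constants tends to
$$\inf_\alpha\big(|1-\alpha|\,\ell(M_1)+|\alpha|\,\ell(M_2)\big)=V(\Gamma).$$
Letting $k\to\infty$ in $\s\inf_\alpha\|f_{k,r}-\alpha\|_1\le E(f_{k,r})$ gives $\s V(\Gamma)\le A(\Gamma)$.
Regular cuts suffice to compute $\h$ (Lemma \ref{cutlemma}), so $\s\le\h$.

(b) \emph{All levels: $\s\ge\h$.}
Let $f\in C^\infty(M)$ and let $m$ be a median of $f$, so that $\{f>m\}$ and $\{f<m\}$ each have volume at most $\ell(M)/2$.
We prove
\begin{equation}
\label{poincare}
\h\,\|f-m\|_p\le p\,\|G_f\|_p\qquad(p=1,2).
\end{equation}
The case $p=1$ gives $\s\ge\h$, and the case $p=2$ is used in Appendix \ref{app:cheeger}.

Let $w(r)=1$ if $p=1$, and $w(r)=2|r-m|$ if $p=2$.
Let $v(r)=\ell(\{f>r\})$ for $r\ge m$, and $v(r)=\ell(\{f<r\})$ for $r<m$.
By Tonelli's theorem, $\int_{\mathbb R}wv\,dr=\|f-m\|_p^p$.
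Since $v(r)\le\ell(M)/2$, for each regular value $r$ either $v(r)=0$, or $\{f=r\}$ is a cut whose smaller side has volume $v(r)$.
By Sard's theorem, therefore, $\h v(r)\le A(\{f=r\})$ for almost every $r$.
Insert (\ref{key}), multiply by $w(r)$, and integrate over $r$.
Fatou's lemma, Tonelli's theorem and the substitution $z=k(f(x)-r)$ give
$$
\h\|f-m\|_p^p\le\liminf_{k\to\infty}\int_M\left(\int_0^1w\big(f(x)-z/k\big)\chi'(z)\,dz\right)G_f(x)\,d\ell(x)=\int_Mw(f)\,G_f\,d\ell ,
$$
because $w$ is Lipschitz and $\int_0^1\chi'=1$.
The last integral is $\|G_f\|_1$ if $p=1$, and is at most $2\|f-m\|_2\|G_f\|_2$ if $p=2$.
This proves (\ref{poincare}).

(c) \emph{The mean.}
For every $\alpha$ we have $\|f-\bar f\|_1\le\|f-\alpha\|_1+\ell(M)|\bar f-\alpha|\le2\|f-\alpha\|_1$, so $\s/2\le\sh$.
The choice $\alpha=\bar f$ gives $\sh\le\s$.
\end{proof}

\section{Proof of Theorem \ref{cheegerthm}}
\label{app:cheeger}

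\begin{proof}[Proof of Theorem \ref{cheegerthm}]
The chain rule gives $(\nabla\P_tf)\circ T_t=(DT_t^{-1})^\top\nabla f$, and hence
\begin{equation}
\label{chain}
\big\langle(\nabla\P_tg\cdot\nabla\P_tf)\circ T_t\big\rangle=\nabla g\cdot K\nabla f .
\end{equation}
The square of an average is at most the average of the squares, so $G_f^2\le\nabla f\cdot K\nabla f$.
Since also $\|f-\bar f\|_2\le\|f-m\|_2$, inequality (\ref{poincare}) with $p=2$ yields
\begin{equation}
\label{l2}
(\h)^2\,\|f-\bar f\|_2^2\le4\int_M\nabla f\cdot K\nabla f\,d\ell\qquad\mbox{for all }f\in C^\infty(M).
\end{equation}

Let $u$ be an eigenfunction with eigenvalue $\lambda\neq0$.
For $g\in C_c^\infty(\mathring M)$, volume preservation, integration by parts on $T_t(M)$, and (\ref{chain}) give
$$\int_Mg\,\hat\triangle u\,d\ell=\Big\langle\int_{T_t(M)}\P_tg\;\triangle\P_tu\,d\ell\Big\rangle=-\int_M\nabla g\cdot K\nabla u\,d\ell .$$
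Thus $\hat\triangle u=\dv(K\nabla u)$.
As $K$ is symmetric, the boundary condition says that $K\nabla u\cdot\n=0$.
The divergence theorem on $M$ now gives
\begin{equation}
\label{weak}
\int_M\nabla g\cdot K\nabla u\,d\ell=-\lambda\int_Mgu\,d\ell\qquad\mbox{for all }g\in C^\infty(M).
\end{equation}
Taking $g=1$ shows that $\bar u=0$.
Taking $g=u$, and $f=u$ in (\ref{l2}), gives $(\h)^2\le-4\lambda$.

If eigenfunctions are instead understood as weak solutions in $W^{1,2}(M)$, then (\ref{weak}) holds for all $g\in W^{1,2}(M)$ by definition, and (\ref{l2}) extends to $W^{1,2}(M)$ by density.
The conclusion follows in the same way, so no regularity theory is needed.
\end{proof}

\section{Degenerate cuts}
\label{app:cuts}

Definition \ref{def} allows cuts that are tangent to $\partial M$, or that contain pieces separating nothing.
For completeness we verify that these play no role.

\begin{lemma}
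\label{cutlemma}
The infimum of $A/V$ over regular cuts equals $\h$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be any cut.
As $\Gamma$ is nowhere dense, $M$ is the disjoint union of $B=\overline{M_1}\cap\overline{M_2}\subset\Gamma$ and the open sets $U_1=M\setminus\overline{M_2}\supset M_1$ and $U_2=M\setminus\overline{M_1}\supset M_2$.
Near a point of $B\cap\mathring M$ the hypersurface $\Gamma$ separates locally, so there is a coordinate cube in which $U_1=\{x_1>0\}$ and $U_2=\{x_1<0\}$.
With a partition of unity on $\mathring M$, glue together these functions $x_1$, the constant $1$ on $U_1$, and the constant $-1$ on $U_2$.
The result $\rho\in C^\infty(\mathring M)$ is positive on $U_1$, negative on $U_2$, and zero on $B$.
On $B$ its gradient is a convex combination of nonzero normals pointing into $U_1$, and so does not vanish.
If $\partial M=\emptyset$, then $\{\rho=0\}$ is a regular cut whose ratio is at most that of $\Gamma$.

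Otherwise, let $\psi_\delta$ be the flow of a vector field that points strictly inward along $\partial M$.
For $\delta>0$ it embeds $M$ in $\mathring M$, and $(\delta,y)\mapsto\psi_\delta(y)$, for $y\in\partial M$ and small $\delta$, parametrises a collar.
Apply Sard's theorem to the collar coordinate $\delta$ restricted to $B\cap\mathring M$.
For almost every small $\delta$, the hypersurfaces $B$ and $\psi_\delta(\partial M)$ are transversal, so that $0$ is a regular value of $\rho\circ\psi_\delta\in C^\infty(M)$.
Let $\Gamma_\delta=\{\rho\circ\psi_\delta=0\}$, and let $\delta\to0$ along a sequence of such values.

At each point of $M_1$ the function $\rho\circ\psi_\delta$ is eventually positive, and at each point of $M_2$ it is eventually negative.
Hence $\Gamma_\delta$ is eventually a regular cut, and $\liminf V(\Gamma_\delta)\ge V(\Gamma)$ by Fatou's lemma.
The map $T_t\circ\psi_\delta\circ T_t^{-1}$ embeds $T_t\Gamma_\delta$ in $T_t\Gamma$ and tends to the identity in $C^1$, uniformly in $t$.
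Hence $\limsup A(\Gamma_\delta)\le A(\Gamma)$.
\end{proof}

\begin{remark}
The introduction of \cite{F15}, unlike its formal definition, asks for connected sides.
This also leaves $\h$ unchanged, as in the static case \cite{yau}.
Suppose that one side of a regular cut $\Gamma$ is a disjoint union of two nonempty open sets.
Their frontiers $\Gamma_1,\Gamma_2$ are regular cuts that share out the finitely many components of $\Gamma$, and both are nonempty because $M$ is connected.
We have $A(\Gamma)=A(\Gamma_1)+A(\Gamma_2)$, and $V(\Gamma)\le V(\Gamma_1)+V(\Gamma_2)$ because $a\mapsto\min\{a,\ell(M)-a\}$ is subadditive.
So one $\Gamma_i$ has no larger ratio than $\Gamma$ and has fewer components.
Repeating this step ends at a cut with connected sides.
\end{remark}

\end{document}
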